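\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bchi}{\chi_{\mathrm{Bor}}}
\DeclareMathOperator{\Cay}{Cay}

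\title[Optimal density bounds over local fields]{Optimal density bounds for polynomial configurations over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be $\RR$ or $\QQ_p$, and let $F=(f_1,\dots,f_m)$ be a polynomial curve of degree $n$ with $1,f_1,\dots,f_m$ linearly independent. Bardestani and Mallahi-Karai showed that a subset of $\K^m$ with no difference $F(s)$, $a\le\log|s|\le T$, has upper density $O(1/(T-a))$ once $a$ is large. We prove the bound $\exp(-c(T-a)/\log n)$, where $c>0$ depends only on $\K$. Exponential decay is best possible for every $F$. For the moment curve the rate $1/\log n$ is best possible as well, so that the logarithms of the independence ratio and of the Borel chromatic number of its Cayley graph are determined up to constants independent of the degree.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

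\section{Introduction}

This paper determines how quickly the density of a subset of $\RR^m$ or $\QQ_p^m$ must decrease when its difference set avoids a longer and longer piece of a polynomial curve.

Let $\K$ be $\RR$ or $\QQ_p$. A symmetric set $S\subseteq\K^m\setminus\{0\}$ defines the Cayley graph $\Cay(\K^m,S)$, in which $x$ and $y$ are joined when $x-y\in S$. A Borel set spanning no edge is called {\bf independent}. The {\bf independence ratio} $\bar\alpha$ is the supremum of the upper densities of independent sets, and the {\bf Borel chromatic number} $\bchi$ is the least number of independent sets that cover $\K^m$. When $\bchi$ is finite, $\bchi\ge1/\bar\alpha$.

Bardestani and Mallahi-Karai \cite[Theorem 1.2]{BMK} studied the case where $S$ is the part of a polynomial curve $\pm F(s)$ with $a\le\log|s|\le T$. Combining the spectral bound of Bachoc, DeCorte, de Oliveira and Vallentin \cite{BDOV} with estimates for oscillatory integrals, they proved for large $a$ that
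\begin{equation}\label{old}
\bar\alpha\le C_F/(T-a),
\end{equation}
provided the curve lies in no affine hyperplane. Chen and Miao \cite{CM} obtained gap estimates for the same two-point patterns in a real cube, and Krause, Mirek, Peluse and Wright \cite{KMPW} counted polynomial progressions in dense subsets of a local field.

The closest later results concern sets of measure zero. Kuca, Orponen and Sahlsten \cite{KOS} proved that a compact planar set of Hausdorff dimension close enough to $2$ has a nonzero difference $(s,s^2)$. Bruce and Pramanik \cite{BP} extended this to real curves of finite type. These theorems are the fractal counterparts of an exponential bound in \eqref{old} with a small unspecified rate. Their proofs use the Fourier decay of an arc, which for the moment curve of degree $n$ is only $\|\xi\|^{-1/n}$, and they require codimension $O(1/n)$. This leaves the following question.

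\begin{question}\label{mainq}
What is the true order of decay in \eqref{old}, and how does it depend on the degree of the curve?
\end{question}

\subsection{Notation}
Put $(\e,q,\varpi)=(e,2,1/2)$ if $\K=\RR$, and $(\e,q,\varpi)=(p,p,p)$ if $\K=\QQ_p$. Thus $\varpi\in\K$ has absolute value $1/q$. We write $|\cdot|$ for absolute values and Haar measure, with $|\ZZ_p|=1$, and $\|\cdot\|$ for the supremum norm. The {\bf upper density} of $I\subseteq\K^m$ is $\overline d(I)=\limsup_{r\to\infty}|I\cap B_r|/|B_r|$, where $B_r$ is the ball of radius $r$ about $0$, Euclidean in the real case. For $F=(f_1,\dots,f_m)$ set
\[
S_{a,T}(F)=\{\pm F(s):\ s\in\K,\ \e^a\le|s|\le\e^T\}\setminus\{0\},
\]
where $a,T\in\ZZ$ if $\K=\QQ_p$. The {\bf moment curve} is $\Gamma(s)=(s,s^2,\dots,s^n)$.

The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\K$, and never on $n$. A {\bf dyadic} integer is one of $1,2,4,\dots$. The letters $j,u,\lambda$ range over dyadic integers unless we say otherwise. We read $0/0$ as $0$.

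\subsection{Main results}
The following two theorems answer Question~\ref{mainq}.

\begin{theorem}\label{main}
There is $c>0$, depending only on $\K$, with the following property. Let $m\ge2$, let $f_1,\dots,f_m\in\K[x]$ have degree at most $n$, and suppose that $1,f_1,\dots,f_m$ are linearly independent. Then there is $a_0=a_0(F)$ such that for all $T>a>a_0$,
\[
\bar\alpha\big(\Cay(\K^m,S_{a,T}(F))\big)\le\exp\Big(-c\,\frac{T-a}{\log n}\Big).
\]
\end{theorem}

\begin{theorem}\label{sharp}
There are $c,C>0$, depending only on $\K$, such that for all $n\ge2$ and all $a,T$ with $T-a\ge\log n$, the graph $\G=\Cay(\K^n,S_{a,T}(\Gamma))$ satisfies
\[
\exp\Big(c\,\frac{T-a}{\log n}\Big)\le\frac1{\bar\alpha(\G)}\le\bchi(\G)\le\exp\Big(C\,\frac{T-a}{\log n}\Big).
\]
\end{theorem}

No curve admits faster than exponential decay; see Remark~\ref{every}. Theorem~\ref{main} can be restated as follows.

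\begin{corollary}[Polynomial configurations]
Let $F$, $n$ and $a_0$ be as in Theorem~\ref{main}, let $a>a_0$, and let $I\subseteq\K^m$ be a Borel set of upper density $\delta>0$. Then $F(s)\in I-I$ for some $s$ with
\[
\e^a\le|s|\le\e^a(2/\delta)^{O(\log n)}.
\]
\end{corollary}

The bound \eqref{old} gives the same conclusion with $\exp(C_F/\delta)$ in place of the power of $2/\delta$.

We now outline the proof. It suffices to treat translates of the moment curve. We compare the number of pairs in a set that differ by a point of an arc with the same number for a thickened arc, made of parallelepipeds of length $n^{-O(1)}$. This is an instance of the high-low method \cite{GSW,CPZ}. As in \cite{KOS,BP}, the comparison takes place in a well chosen anisotropic box.

To go beyond the Fourier decay, we divide the coordinates into $O(\log n)$ dyadic blocks and measure the entropy of each block conditionally on the lower ones, in the spirit of Ledrappier and Young \cite{LY}. This is used twice. First, the frequencies of slow decay are covered by a few sets in which each block of coefficients is roughly determined by the higher blocks. A function of small conditional entropies has little Fourier mass on such sets, so the two counts are close. Second, to bound the thickened count from below, we show that averaging along a typical tangent line smooths the function. This is a restricted projection estimate of the kind that Gan, Guo and Wang \cite{GGW} prove by decoupling. We give an elementary version, with a weighted entropy on the right-hand side and no dependence on $n$.

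The factor $\log n$ has a linear precedent in the theorem of Parissis \cite{Par} that the Stein--Wainger integral with a phase of degree $n$ has supremum of order $\log n$. None of the results just quoted is needed in the proofs.

Section~\ref{sec:entropy} contains the reduction and the entropy estimates, and Section~\ref{sec:poly} the facts about polynomials. Sections~\ref{sec:low} and~\ref{sec:high} prove Theorem~\ref{main} for both fields at once. Section~\ref{sec:color} proves Theorem~\ref{sharp}.

\section{An entropy bound for the independence ratio}\label{sec:entropy}

Fix $n\ge2$. Let $\tau$ be the least dyadic integer with $\tau\ge C_1\log n$, where $C_1$ is a sufficiently large constant depending on $\K$. In Sections~\ref{sec:entropy}--\ref{sec:high} the implied constants do not depend on $C_1$. Hence any quantity $n^{O(1)}q^{-\tau/8}$ can be made as small as we wish.

\begin{proposition}\label{core}
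Let $L\ge1$ be an integer and let $w\in\K^n$ satisfy $|w_i|\le q^{-iL}$ for all $i$. Let $A\subseteq\K^n$ be a bounded Borel set of positive measure, let $A^+$ be its closed $q^\tau$-neighborhood, and put $\cE=\log(|A^+|/|A|)$. If $w+\Gamma(s)\notin A-A$ whenever $q^{-L}\le|s|\le1$, then $L\lesssim\tau\cE$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{core}]
The polynomials $f_i-f_i(0)$ are linearly independent, so $F(s)=\Lambda(w^0+\Gamma(s))$ for some $w^0\in\K^n$ and some surjective linear map $\Lambda:\K^n\to\K^m$. Choose $a_0\ge0$ so that $\|w^0\|\le\e^{a_0}$ and $F(s)\ne0$ for $|s|\ge\e^{a_0}$. Take $b\in\K$ with $|b|=\e^T$, and put $L=\lfloor(T-a)\log_q\e\rfloor$. Then $F(bs)=\Lambda'(w+\Gamma(s))$, where $\Lambda'$ is surjective and $w_i=b^{-i}w_i^0$ satisfies $|w_i|\le q^{-iL}$.

Let $I$ be independent, with $\delta=\overline d(I)>0$. Since $I$ is disjoint from one of its translates, $\delta\le1/2$. Identify $\K^n$ linearly with $\K^m\times\K^{n-m}$ so that $\Lambda'$ is the first projection, and let $A=(I\cap B_r)\times B_r$. As $r\to\infty$ we have $|A^+|\le(1+o(1))|B_r\times B_r|$. The proposition gives $L\lesssim\tau\log(1/\delta)$, which also holds when $L=0$. Therefore $T-a\le L+1\lesssim\tau\log(1/\delta)$.
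\end{proof}

\begin{remark}\label{alla}
If $F=\Gamma$, then $w=0$ and $F(s)\neq 0$ for $s\ne0$, so this proof works for every $a$.
\end{remark}

Let $A$ be as in Proposition~\ref{core}, and set $g=\mathbf 1_A/|A|$. For an integer $v\ge-\tau$, the partition of the $i$th coordinate at {\bf level} $v$ consists of the cosets of $p^v\ZZ_p$, or of the intervals $\omega_i+2^{-v}[k,k+1)$ with $k\in\ZZ$. Here $\omega$ is uniformly random in $[0,2^\tau)^n$. It is absent in the $p$-adic case, and the estimates of this section hold for every $\omega$. Level $\infty$ is the partition into points.

Given a vector $\vv$ of levels, let $g_\vv$ be the conditional expectation of $g$ on the product partition, and define
\[
H(\vv)=\int g\log g_\vv=\int g_\vv\log g_\vv .
\]
By Jensen's inequality $H$ is nondecreasing in each level, and its values lie in the interval $[-\log|A^+|,-\log|A|]$ of length $\cE$.

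\begin{lemma}\label{super}
The gain in $H$ from raising some coordinates between prescribed levels does not decrease if the other coordinates are raised first.
\end{lemma}

\begin{proof}
The conditional expectation of $g_{\vv'}$ on the partition $\vv$ is $g_{\vv\wedge\vv'}$. Hence
\[
\int g\,\frac{g_\vv\, g_{\vv'}}{g_{\vv\vee\vv'}\,g_{\vv\wedge\vv'}}\le\int\frac{g_\vv\, g_{\vv'}}{g_{\vv\wedge\vv'}}=1 .
\]
Jensen's inequality gives $H(\vv)-H(\vv\wedge\vv')\le H(\vv\vee\vv')-H(\vv')$.
\end{proof}

For an integer $t\ge0$, write $g_t[j;v,v']$ and $H_t[j;v,v']$ for $g_\vv$ and $H(\vv)$ with
\[
v_i=v+it\quad(i<j),\qquad v_i=v'+it\quad(i\ge j).
\]
When $v=v'$ we write simply $H_t[v]$. The parameter $t$ corresponds to the arc $|s|\approx q^{-t}$. Let $\B_j=\{i\le n:j\le i<2j\}$, and let $K\lesssim\log n$ be the number of nonempty blocks $\B_j$. Finally, let $\mathcal U$ be the set of dyadic $u$ with $\tau\le u<2n\tau$, and put
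\[
D_t(u,j)=H_t[23u]-H_t[j;23u,u],\qquad \beta_t(u)=\sum_{j\le u}\frac ju\,D_t(u,j).
\]

Estimating each pair $(u,j)$ separately in the next lemma would lose a second logarithm.

\begin{lemma}\label{account}
We have $\sum_{t\ge0}\sum_{u\in\mathcal U}\beta_t(u)\lesssim\cE\log n$.
\end{lemma}

\begin{proof}
Put $\delta_t(u,j)=D_t(u,j)-D_t(u,2j)=H_t[2j;23u,u]-H_t[j;23u,u]$, which vanishes for $j>n$. Then
\[
\beta_t(u)\le2D_t(u,u)+2\sum_{j<u}\frac ju\,\delta_t(u,j).
\]
By Lemma~\ref{super} and monotonicity, $D_t(u,u)\le H_{t+22}[u;\infty,u]-H_t[u;\infty,u]$. Thus $\sum_tD_t(u,u)\le22\cE$ for each of the $O(\log n)$ values of $u$.

Sort the pairs $(u,j)$ with $u\in\mathcal U$, $j<u$ and $j\le n$ according to the product $uj$ and the residue of $\log_2j$ modulo $6$. This gives $O(\log n)$ families. Within a family, $j<j'$ implies $j'\ge64j$ and $u\ge64u'$. Fix a family. For each of its pairs put $\theta=u/j$ and choose a residue class modulo $22\theta$. We claim that
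\begin{equation}\label{events}
\sum_{(u,j)}\ \sum_{t\ge0\text{ in the class}}\delta_t(u,j)\le\cE .
\end{equation}
Averaging \eqref{events} over the classes and summing over the families proves the lemma.

Process the triples $(u,j,t)$ in \eqref{events} in nondecreasing order of $t+\theta/4$. Maintain a vector of levels in which $v_i=u+it$ for $i\in\B_j$, where $(u,j,t)$ is the first unprocessed triple of its pair. Coordinates outside the blocks of the family stay at level $\infty$. Processing $(u,j,t)$ raises $\B_j$ from $u+it$ to $u+it+22\theta i\ge23u+it$.

At that moment the next triple $(u',j',t')$ of any other pair has $t'+\theta'/4\ge t+\theta/4$. So for $i\in\B_{j'}$,
\[
v_i-it\ge u'+i(\theta-\theta')/4\ge u'/2+j'\theta/4 .
\]
This is at least $23u$ if $j'<j$, and at least $u$ if $j'>j$. By Lemma~\ref{super}, the step increases $H$ by at least $\delta_t(u,j)$. The total increase is at most $\cE$, which proves \eqref{events}.
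\end{proof}

Next we obtain pointwise bounds on conditional densities. For $j\le n$ let $\phi_{t,j}=g_t[j;\infty,-\tau]$. For $\lambda\ge2\tau$, let $\phi_{t,j,\lambda}$ be defined in the same way, except that each $i\in\B_j$ has level $111j\lambda+it$. Let $Z_t$ be the set of points at which
\begin{equation}\label{frost}
\sum_{j\le n}\log^+\frac{\phi_{t,j,\lambda}}{\phi_{t,j}}\le\frac{\lambda}{1000}
\end{equation}
fails for some dyadic $\lambda\ge2\tau$.

\begin{lemma}\label{frostman}
We have $\sum_{0\le t<L}\int_{Z_t}g\le L/100+\tau\cE$.
\end{lemma}

\begin{proof}
The partition defining $\phi_{t+112\lambda,j}$ refines the one defining $\phi_{t,j,\lambda}$. Hence $\int g\,\phi_{t,j,\lambda}/\phi_{t+112\lambda,j}\le1$. By Markov's inequality, for each $t$,
\[
\sum_j\log^+\frac{\phi_{t,j,\lambda}}{\phi_{t+112\lambda,j}}\le\frac{100K\lambda}{\tau}\qquad\text{for all }\lambda\ge2\tau
\]
outside a set of $g$-mass at most $\sum_\lambda\tau/(100\lambda)=1/100$.

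Let $b_t=\sum_j\big(\log(\phi_{t+\tau,j}/\phi_{t,j})-1\big)^+$. The inequality $y(\log y-1)^+\le y\log y-y+1$ gives
\[
\int g\,b_t\le\sum_j\big(H_{t+\tau}[j;\infty,-\tau]-H_t[j;\infty,-\tau]\big),
\]
and so $\sum_{t\ge0}\int g\,b_t\le K\tau\cE$. By the one-sided maximal inequality for sequences, at each $x$ there are at most $K^{-1}\sum_tb_t(x)$ values of $t$ such that $\sum_{0\le l<k}b_{t+l\tau}(x)>Kk$ for some $k\ge1$. These exceptions have total mass at most $\tau\cE$. Outside them,
\[
\sum_j\log^+\frac{\phi_{t+112\lambda,j}}{\phi_{t,j}}\le\frac{224K\lambda}{\tau}\qquad\text{for all }\lambda\ge2\tau .
\]
Since $324K/\tau\le1/1000$ for large $C_1$, the lemma follows.
\end{proof}

We end this section with the distance that will be used between nonnegative functions,
\[
\Delta(\varphi,\varphi')=\int\frac{(\varphi-\varphi')^2}{\varphi+\varphi'} .
\]
It lies between $\|\sqrt\varphi-\sqrt{\varphi'}\|_2^2$ and twice that number. In particular, it satisfies the triangle inequality up to a constant, and it is at most $2\int\varphi\log(\varphi/\varphi')$ when $\int\varphi=\int\varphi'$. Also $\Delta\le\|\varphi-\varphi'\|_1$, and $\|\varphi-\varphi'\|_1^2\le2\Delta$ for probability densities. By joint convexity, $\Delta$ does not increase under conditional expectation or convolution with a probability measure. The next lemma is a form of Jayram's chain rule for the Hellinger distance \cite{Jay}.

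\begin{lemma}\label{chain}
If $G_0,\dots,G_N$ is a nonnegative martingale, then $\Delta(G_N,G_0)\le4\sum_{k<N}\Delta(G_{k+1},G_k)$.
\end{lemma}

\begin{proof}
For $z>0$, the function $\varphi_z(x)=(x-z)^2/(x+z)$ satisfies, for $x,y\ge0$,
\[
\varphi_z(x)-\varphi_z(y)-\varphi_z'(y)(x-y)=\frac{4z^2(x-y)^2}{(x+z)(y+z)^2}\le4\,\frac{(x-y)^2}{x+y}.
\]
Substitute $(x,y,z)=(G_{k+1},G_k,G_0)$, integrate, and sum over $k$. The linear term has integral zero, and all $G_k$ vanish where $G_0$ does.
\end{proof}

\section{Oscillatory integrals and flat polynomial phases}\label{sec:poly}

Let $\psi(x)=\exp(2\pi ix)$ on $\RR$, and let $\psi$ be the standard character with kernel $\ZZ_p$ on $\QQ_p$. A {\bf frequency} is a polynomial $P(z)=\sum_{i=1}^n\xi_iz^i$ over $\K$, and we write $P\cdot x=\sum\xi_ix_i$. With the notation $Q^{[i]}=Q^{(i)}/i!$, we have $P\cdot\Gamma^{[i]}(s)=P^{[i]}(s)$.

For a polynomial $Q$ put
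\[
\|Q\|_{s,r}=\sum_{i\ge0}|Q^{[i]}(s)|\,r^i .
\]
Its logarithm is convex in $\log r$, and $\|Q\|_{s',r}\le\|Q\|_{s,r+|s-s'|}$. We shall also use that, in both fields and for all integers $0\le k\le i$,
\begin{equation}\label{binom}
(Q^{[k]})^{[i-k]}=\tbinom ik Q^{[i]},\qquad 2^{-i}\le\big|\tbinom ik\big|\le2^i .
\end{equation}
We begin with a simple estimate of Cartan type.

\begin{lemma}\label{cartan}
If $Q\ne0$ has degree at most $d$, then
\[
\int_{|s-s_0|\le r_0}\log\frac{\|Q\|_{s,r}}{|Q(s)|}\,ds\lesssim d\,r\log(2+r_0/r).
\]
\end{lemma}

\begin{proof}
The ratio is at most $\prod_\zeta(1+r/|s-\zeta|)$, where $\zeta$ runs over the roots of $Q$ in an algebraic closure. Each set $\{s\in\K:|s-\zeta|\le y\}$ has measure at most $2y$. So each root contributes at most $2\int_0^{r_0}\log(1+r/y)\,dy\lesssim r\log(2+r_0/r)$.
\end{proof}

\begin{lemma}\label{rare}
Let $\deg P\le u$, $j\le u$ and $h>0$. The set of $|s|\le1$ for which $|P^{[i]}(s)|>q^h|P^{[j]}(s)|$ for some $j<i\le2j$ has measure $\lesssim(u/j)\,q^{-h/(2j)}$.
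\end{lemma}

\begin{proof}
We may assume that $h\ge8j$ and $Q=P^{[j]}\ne0$. Put $r=q^{-h/(2j)}$. On the set in question, \eqref{binom} gives $\|Q\|_{s,r}\ge4^{-j}r^jq^h|Q(s)|\ge q^{h/4}|Q(s)|$. By Lemma~\ref{cartan} and Markov's inequality, its measure is $\lesssim ur\log(2+1/r)/h\lesssim ur/j$.
\end{proof}

\begin{definition}
For $R\ge100$, let $\Omega(R)$ be the set of frequencies $P$ with $\|P-P(s)\|_{s,1/R}\le1$ for some $|s|\le1$. A set of frequencies is an {\bf $R$-tube} if the following holds for each dyadic $j\le n$: whenever two members have the same $\xi_i$ for all $i\ge2j$, their remaining coefficients differ by at most $R^{110j}$.
\end{definition}

Recording $s$ to precision $1/R$ would cover $\Omega(R)$ by about $R$ tubes. We need far fewer.

\begin{lemma}\label{tubes}
The set $\Omega(R)$ is a union of at most $n^{O(1)}R^{1/100}$ $R$-tubes.
\end{lemma}

\begin{proof}
We attach a code to each $P\in\Omega(R)$, in such a way that the frequencies with a given code form a tube. Fix a point $s$ witnessing $P\in\Omega(R)$, and put $N(r)=\|P-P(s)\|_{s,r}$. Let $J$ be the largest dyadic integer not exceeding $n$. For $j=\frac12,1,2,\dots,2J$, let $y_j\ge0$ be the least integer for which $r_j=e^{-y_j}$ satisfies $N(r_j)\le R^{100j}$. As $N(1/R)\le1$ and $N(1)\le R^n$, we have $y_{2J}=0$ and $r_j\ge1/(eR)$. The integers $k_j=y_j-y_{2j}$, $\frac12\le j\le J$, are nonnegative and have sum at most $1+\log R$.

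For $j=2J,J,\dots,1$ we choose a point $s_j$ with $|s_j|\le1$ and $|s-s_j|\le r_j/100$. The first comes from a fixed list of $O(1)$ points. We claim that for $j\le J$, the point $s_j$ can be taken from a list of length $O((1+k_j)(1+k_{j/2}))$ which depends only on the sequence $(k_{j'})$, the point $s_{2j}$, and the polynomial $Q=P^{[2j]}$.

If $k_j\le5$, a maximal $r_j/100$-separated subset of $\{|z|\le1:|z-s_{2j}|\le r_{2j}\}$ will do. Suppose that $k_j\ge6$. From \eqref{binom} and $|P^{[i]}(s)|\le R^i$ we get, for $r\le1$,
\[
\|Q\|_{s,r/2}\le(2/r)^{2j}N(r),\qquad\|Q\|_{s,2r}\ge4^{-j}\big(N(r)-R^{2j}\big).
\]
The minimality of $y_j$ gives $N(er_j)>R^{100j}$. Therefore
\[
\|Q\|_{s,r_{2j}/2}\le R^{204j},\qquad\|Q\|_{s,6r_j}\ge R^{90j},\qquad\|Q\|_{s,r_{j/2}/2}\le R^{54j}.
\]
Let $\widetilde Q$ be the Taylor polynomial of $Q$ at $s_{2j}$ of order $\lfloor204j\log R\rfloor$. The first bound implies $\|Q\|_{s_{2j},0.49r_{2j}}\le R^{204j}$, and so
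\[
\|Q-\widetilde Q\|_{s,6r_j}\le\|Q-\widetilde Q\|_{s_{2j},0.49r_{2j}/e}\le1 .
\]
The other two bounds now give $\|\widetilde Q\|_{s,6r_j}\ge R^{30j}\|\widetilde Q\|_{s,r_{j/2}/2}>0$. The logarithms of these two radii differ by at most $k_{j/2}+3$. By convexity, every $z$ with $|z-s|\le r_j$ satisfies
\[
\log\frac{\|\widetilde Q\|_{z,18r_j}}{|\widetilde Q(z)|}\ge\log\frac{\|\widetilde Q\|_{s,17r_j}}{\|\widetilde Q\|_{s,6r_j}}\ge\frac{30j\log R}{k_{j/2}+3}.
\]
Let $V$ be the set of all $z$ with $|z-s_{2j}|\le r_{2j}$ at which the first expression is at least the last. It depends only on the permitted data, and it contains the ball of radius $r_j$ about $s$. Lemma~\ref{cartan} gives $|V|\lesssim r_j(1+k_j)(1+k_{j/2})$. Take as our list a maximal $r_j/100$-separated set of points $|z|\le1$ whose $r_j$-ball lies in $V$. This proves the claim.

The code of $P$ consists of the sequence $(k_j)$ and the position of each $s_j$ in its list. For some $C=O(1)$, the number of codes is at most
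\[
\sum_{(k_j)}\prod_jC(1+k_j)^2\le(eR)^{1/100}\Big(\sum_{k\ge0}C(1+k)^2e^{-k/100}\Big)^{K+1}\le n^{O(1)}R^{1/100}.
\]

Suppose that $P_1$ and $P_2$ have the same code and the same $\xi_i$ for $i\ge2j$. By downward induction they have the same points $s_{2J},\dots,s_j$. Both satisfy $\|P_l-P_l(s_j)\|_{s_j,r_j/2}\le R^{100j}$. Their difference has degree less than $2j$. Expanding it about $s_j$, we find that its coefficients are at most $2R^{100j}(4/r_j)^{2j}\le R^{110j}$.
\end{proof}

Let $\Sigma=[1/2,1]$ if $\K=\RR$, and $\Sigma=\ZZ_p^\times$ if $\K=\QQ_p$. We write $\EE_s$ for the average over $s\in\Sigma$. Let $\kappa_s$ be the law of
\[
\sum_{i=1}^n\varpi^{i\tau}y_i\,\Gamma^{[i]}(s),
\]
where the $y_i$ are independent and uniform in the unit ball of $\K$. This is the parallelepiped by which we thicken the curve. It lies in the unit ball, since $(1+q^{-\tau})^n-1\le1$. Its Fourier transform is
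\[
\widehat\kappa_s(P)=\prod_i\vartheta\big(\varpi^{i\tau}P^{[i]}(s)\big),
\]
where $\vartheta(x)=\EE\,\psi(xy_1)$ is real and $|\vartheta(x)|\le\min(1,1/|x|)$. The error made in thickening is governed by
\[
\mu(P)=\EE_s\,\psi(P(s))\big(1-\widehat\kappa_s(P)^2\big).
\]

\begin{lemma}\label{osc}
Every frequency satisfies $|\mu(P)|\lesssim nq^{-\tau/4}$. If $\lambda\ge2\tau$ and $P\notin\Omega(q^\lambda)$, then $|\mu(P)|\lesssim nq^{-\lambda/4}$.
\end{lemma}

\begin{proof}
We may assume $P\ne0$. Let $0<\eta\le q^{-\tau/4}$, so that $\eta\le\min(n^{-2},q^{-2})$. The set $\Sigma_0$ of points of $\Sigma$ within $\eta$ of a root of $P'$ (in an algebraic closure) has measure at most $2n\eta$. Factoring $P'$ and using $|i|\ge1/n$ for $1\le i\le n$, we get
\begin{equation}\label{deriv}
|P^{[i]}(s)|\le\eta^{-2(i-1)}|P'(s)|\qquad(s\in\Sigma\setminus\Sigma_0,\ i\ge1).
\end{equation}
Divide $\Sigma\setminus\Sigma_0$ into $\Sigma_1$, where $|P'|\le\eta^{-3}$, and the remainder $\Sigma_2$. By \eqref{deriv},
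\begin{equation}\label{flat}
\|P-P(s)\|_{s,\eta^4}\le2\eta\qquad(s\in\Sigma_1).
\end{equation}
We claim that every $\widetilde P=P+\sum_{i\ge1}c_iP^{[i]}$ with $|c_i|\le2\eta^{4i}$ satisfies
\begin{equation}\label{vdc}
\Big|\int_{\Sigma_2}\psi(\widetilde P(s))\,ds\Big|\lesssim n\eta^3 .
\end{equation}

Over $\RR$, \eqref{deriv} gives $|\widetilde P'-P'|\le|P'|/2$ on $\Sigma_2$. This set is a union of $O(n)$ intervals on which $\widetilde P'$ is monotone, so \eqref{vdc} follows from van der Corput's first derivative test.

Over $\QQ_p$, the ball of radius $p/|P'(s)|\le p\eta^3$ about any $s\in\Sigma_2$ lies in $\Sigma_2$, and $|P'|$ is constant on it. These balls partition $\Sigma_2$. For $s+h$ in such a ball, \eqref{deriv} gives $|P^{[l]}(s)h^l|\le p^2\eta\le1$ for $l\ge2$, and $|c_iP^{[i+l]}(s)h^l|\le2p\eta^2\le1$ for $i,l\ge1$. Hence $\widetilde P(s+h)\equiv\widetilde P(s)+P'(s)h\pmod{\ZZ_p}$, and the integral over each ball vanishes.

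For the first assertion take $\eta=q^{-\tau/4}$. Then $\psi(P(s))\widehat\kappa_s(P)^2$ is the expectation of $\psi(\widetilde P(s))$ with $c_i=\varpi^{i\tau}(y_i+y_i')$, where $(y_i')$ is an independent copy of $(y_i)$. By \eqref{flat} we have $|\widetilde P-P|\le4\eta$ on $\Sigma_1$. On $\Sigma_2$ apply \eqref{vdc} to both $P$ and $\widetilde P$.

For the second take $\eta=q^{-\lambda/4}$. By \eqref{flat} the set $\Sigma_1$ is empty, so $|\EE_s\psi(P(s))|\lesssim n\eta$. Moreover, for each $s\in\Sigma$ some $i\ge1$ has $|P^{[i]}(s)|\ge q^{i\lambda}/n$. This gives $|\widehat\kappa_s(P)|\le nq^{-\lambda/2}$.
\end{proof}

\section{The low frequency estimate}\label{sec:low}

Fix $0\le t<L$ and rescale by $x_i\mapsto\varpi^{-it}x_i$. We keep the names $A,w,Z_t$ for the rescaled objects, and $g$ for the rescaled probability density. Now $\|w\|\le1$ and
\begin{equation}\label{avoid}
w+\Gamma(s)\notin A-A\qquad(s\in\Sigma).
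\end{equation}
The partition with levels $v+it$ has become a partition into cubes of side $q^{-v}$. Let $E_v$ be its conditional expectation. Differences of entropies and ratios of densities are unchanged.

We may regard a cube of side $q^{-v}$ as a compact group, namely $(\RR/2^{-v}\ZZ)^n$ or $(p^v\ZZ_p)^n$. We index its characters $x\mapsto\psi(P\cdot x)$ by the frequencies with coefficients in $2^v\ZZ$, or in a fixed set of representatives of $\QQ_p/p^{-v}\ZZ_p$ containing $0$.

For dyadic $u\ge2$, let $\sT_s$ be the operator that averages over the tangent segment $\{y\Gamma'(s):|y|\le q^{-2u}\}$. Let $\sM$ average over the ball $\|x\|\le q^{-10u}$.

\begin{lemma}[Smoothing along tangent lines]\label{proj}
Let $\Phi\ge0$ be a bounded function on a cube of side $q^{-u}$, regarded as a group. Let $W_j$ be the average of $\Phi$ over the variables $x_i$ with $i\ge j$, and let $D_j=\int\Phi\log(\Phi/W_j)$. Then
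\[
\EE_s\,\Delta(\sT_s\Phi,\sT_s\sM\Phi)\lesssim\beta:=\sum_{j\le u}\frac ju\,D_j .
\]
\end{lemma}

\begin{proof}
We have $\Delta(\Phi,W_u)\le2\beta$, and replacing $\Phi$ by $W_u$ does not increase any $D_j$. So we may assume that all functions depend only on the $x_i$ with $i<u$, and that all frequencies have degree less than $u$. In the rest of the proof $j<u$ and $\theta_j=u/j\ge2$.

\emph{Decomposition of the function.}
Put $\pi_j(x)=\lfloor\log_q^+(\Phi(x)/W_j(x))\rfloor$. Since $y\log y\lesssim y\log y-y+1$ for $y\ge2$, we have $\int\Phi\,\pi_j\lesssim D_j$. Call a vector $\pi=(\pi_j)$ of nonnegative integers \emph{admissible} if $\sum j\pi_j\le u$. By Markov's inequality, the restriction $\Phi^\flat$ of $\Phi$ to the points where $\pi(x)$ is inadmissible has $\int\Phi^\flat\lesssim\beta$.

The \emph{$j$-tail} of $\pi$ is $(\pi_{j'})_{j'\ge j}$. Admissible vectors have at most $(2\theta_j)^{\log_2\theta_j}$ different $j$-tails. For each such tail $\pi$, let $\Phi_{j,\pi}$ be the restriction of $\Phi$ to the points where $\pi(x)$ is admissible and has that tail. For the zero tail, we also subtract $W_j$. Then
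\begin{equation}\label{piece}
\int\Phi_{j,\pi}^2/W_j\lesssim q^{\pi_j}\theta_j\beta .
\end{equation}
Indeed, let $V$ be the set belonging to the zero tail. Then $\int_{V^c}\Phi\lesssim\beta+\sum_{j'\ge j}D_{j'}\lesssim\theta_j\beta$. For a nonzero tail, \eqref{piece} follows from this and from $\Phi_{j,\pi}\le q^{\pi_j+1}W_j$. For the zero tail, the integrand is $\lesssim\Phi\mathbf 1_{V^c}+(\Phi-W_j)^2/(\Phi+W_j)$, and $\Delta(\Phi,W_j)\le2D_j\le2\theta_j\beta$.

\emph{Decomposition of the frequencies.}
For admissible $\pi$ define thresholds
\[
v_u=8u,\qquad v_j=v_{2j}-j\big(2\pi_j+\sqrt{\theta_j}\big).
\]
Then $v_1\ge3u$. Say that $P$ satisfies condition $(j)$ at $s$ if
\[
\max_{i\ge j}|P^{[i]}(s)|>q^{8u}\qquad\text{and}\qquad|P^{[j]}(s)|\le q^{v_j}.
\]
Let $\sigma_j^\pi$ be the Fourier projection onto the frequencies for which $j$ is the largest dyadic integer whose condition holds at $s$. Let $\sigma_0^\pi$ project onto those for which no condition holds. These projections sum to the identity. For $j\ge1$, the projection $\sigma_j^\pi$ depends only on $s$ and the $j$-tail of $\pi$. It acts only in the variables $x_i$ with $i\ge j$, and it annihilates $W_j$.

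If condition $(j)$ holds and condition $(2j)$ fails, then $|P^{[i]}(s)|>q^{v_{2j}}$ for some $j<i\le2j$. (Condition $(u)$ always fails, as $\deg P<u$.) By Lemma~\ref{rare}, a given $P$ is therefore retained by $\sigma_j^\pi$ only for a set of $s$ of measure $\lesssim\theta_jq^{-\pi_j-\sqrt{\theta_j}/2}$.

Put $G_j=\sum_\pi\sigma_j^\pi\Phi_{j,\pi}$, the sum being over the $j$-tails. Apply Plancherel's theorem in the variables $x_i$, $i\ge j$, on which $W_j$ does not depend. Together with \eqref{piece}, this gives
\begin{equation}\label{Gj}
\EE_s\int|G_j|^2/W_j\lesssim(2\theta_j)^{2\log_2\theta_j}\,\theta_j^2\,q^{-\sqrt{\theta_j}/2}\beta\lesssim\theta_j^{-4}\beta .
\end{equation}

A frequency retained by $\sigma_0^\pi$ fails condition $(1)$. So either $|P'(s)|>q^{3u}$, or $|P^{[i]}(s)|\le q^{8u}$ for all $i\ge1$, in which case $\sum|\xi_i|\le2^uq^{8u}\le q^{9u}$. In both cases the multiplier of $\sT_s(1-\sM)$ at $P$ is $O(q^{-u})$. Put $G_0=\sum_\pi\sT_s(1-\sM)\sigma_0^\pi\Phi_{1,\pi}$. As $\pi_1\le u$, we get from \eqref{piece} that
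\begin{equation}\label{G0}
\int|G_0|^2/W_1\lesssim(2u)^{2\log_2u}\,u\,q^{-u}\beta\lesssim\theta_1^{-4}\beta .
\end{equation}

\emph{Conclusion.}
Since $1-\sM$ annihilates the constant $W_1$, we have
\[
\sT_s(1-\sM)\Phi=\sT_s(1-\sM)\Big(\Phi^\flat+\sum_{j\ge1}G_j\Big)+G_0 .
\]
Let $\sU=(\sT_s+\sT_s\sM)/2$ and $\Theta=|G_0|+\sum_{j\ge1}\sU|G_j|$. The left side is bounded in absolute value both by $2\sU\Phi$ and by $2\sU\Phi^\flat+2\Theta$. So the integrand of $\Delta(\sT_s\Phi,\sT_s\sM\Phi)$ is
\[
\lesssim\min\big(\sU\Phi,\ \sU\Phi^\flat+\Theta^2/\sU\Phi\big).
\]
On the set where $\sU\Phi<\sU W_j/\theta_j$, the integral of $\sU\Phi$ is $\lesssim\theta_j^{-1}\Delta(\sU\Phi,\sU W_j)\lesssim D_j/\theta_j$. These sets contribute $O(\beta)$ in total. Let $Y$ be the complement of their union. Cauchy--Schwarz gives $\int(\sU|G_j|)^2/\sU W_j\le\int|G_j|^2/W_j$. Hence, by \eqref{Gj}, \eqref{G0} and Minkowski's inequality,
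\[
\Big(\EE_s\int_Y\Theta^2/\sU\Phi\Big)^{1/2}\lesssim\sum_j\theta_j^{-3/2}\beta^{1/2}\lesssim\beta^{1/2}.
\]
Since $\int\sU\Phi^\flat\lesssim\beta$, the lemma follows.
\end{proof}

Put $\varepsilon_t=H_t[12\tau]-H_t[-\tau]+\sum_{u\in\mathcal U}\beta_t(u)$. As $H_t[12\tau]\le H_{t+13\tau}[-\tau]$, Lemma~\ref{account} shows that
\begin{equation}\label{sumeps}
\sum_{t\ge0}\varepsilon_t\lesssim\tau\cE .
\end{equation}

\begin{proposition}\label{low}
We have $\EE_\omega\EE_s\|\kappa_s*g-E_{-\tau}g\|_1\lesssim(\EE_\omega\varepsilon_t)^{1/2}+nq^{-\tau/2}$.
\end{proposition}

\begin{proof}
In the real case we use two facts about cubes of side $q^{-v}$.
\begin{enumerate}
\item[(i)] Let $\nu$ be uniform on a symmetric convex body containing the ball of radius $r\ge nq^{-v}$. Then $\|(1-E_v)(\nu*\varphi)\|_1\lesssim nq^{-v}/r$ for every probability density $\varphi$. This holds because $E_v$ changes the indicator of a translate of the body only between its dilates by $1\pm q^{-v}/r$.
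\item[(ii)] A random point independent of $\omega$ is within $r$ of a face of its cube with probability at most $2nrq^v$. This bounds the probability that a displacement of size at most $r$, even one depending on $\omega$, takes the point out of its cube.
\end{enumerate}
In the $p$-adic case all the errors estimated below by (i) or (ii) are zero, by the ultrametric inequality.

Let $G=\kappa_s*g$ and fix $u\in\mathcal U$. Write $\varphi\approx\varphi'$ if $\EE_\omega\|\varphi-\varphi'\|_1\lesssim n^2q^{-u}$ for all $s\in\Sigma$. The density $\Phi=E_{23u}g$ arises from $g$ by a displacement of size at most $q^{-23u}$. Put $G'=\kappa_s*\sT_s\sM\Phi$, with the operators acting on $\K^n$. Then
\[
E_{22u}G\approx E_{22u}(\kappa_s*\Phi)\approx E_{22u}(\kappa_s*\sT_s\Phi),\qquad E_{22u}G'\approx E_{11u}G'.
\]
The first relation follows from (ii), and the last from (i). The second holds because $\sT_s$ shifts the variable $y_1$ in the definition of $\kappa_s$ by at most $q^{\tau-2u}$. Since $\Delta(E_{11u}G,E_{11u}G')\le\Delta(E_{22u}G,E_{22u}G')$, the properties of $\Delta$ give
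\[
\EE_\omega\Delta(E_{22u}G,E_{11u}G)\lesssim\EE_\omega\Delta(\sT_s\Phi,\sT_s\sM\Phi)+n^2q^{-u}.
\]

The displacements leading from $g$ to $\sT_s\Phi$ or $\sT_s\sM\Phi$ total at most $3nq^{-2u}$. By (ii), at a further cost $O(n^2q^{-u})$ we may let $\sT_s$ and $\sM$ act on each cube of side $q^{-u}$ as on a group. We then sum Lemma~\ref{proj} over these cubes. The quantities $D_j$ add up to $D_t(u,j)$, so
\[
\EE_\omega\EE_s\Delta(E_{22u}G,E_{11u}G)\lesssim\EE_\omega\beta_t(u)+n^2q^{-u}.
\]
Let $v=22\max\mathcal U\ge22n\tau$. By Lemma~\ref{chain}, the bound in the proposition holds for $\EE_\omega\EE_s\|E_vG-E_{11\tau}G\|_1$.

It remains to treat the two ends. The $i$th coordinate of $x$ in the basis $\Gamma^{[1]}(s),\dots,\Gamma^{[n]}(s)$ is $P\cdot x$ with $P(z)=(z-s)^i-(-s)^i$, so it is at most $2^n\|x\|$. The support of $\kappa_s$ thus contains the ball of radius $q^{-2n\tau}$, and (i) gives $\|G-E_vG\|_1\lesssim nq^{-\tau}$.

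At the other end, (ii) gives $E_{11\tau}G\approx E_{11\tau}(\kappa_s*E_{12\tau}g)$, with $u=\tau$. Pinsker's inequality gives $\|E_{12\tau}g-E_{-\tau}g\|_1^2\le2\varepsilon_t$. Finally, $\|\kappa_s*E_{-\tau}g-E_{-\tau}g\|_1\lesssim nq^{-\tau}$, because $\kappa_s$ is supported in the unit ball.
\end{proof}

\section{The high frequency estimate}\label{sec:high}

We now prove Proposition~\ref{core}. Suppose that $\varepsilon=\tau\cE/L$ is less than a small constant depending on $\K$. We shall contradict \eqref{avoid}.

Let $g^*$ be obtained from $g$ by deleting $Z_t$. In the real case we also delete the points within distance $2$ of a face of their cube of side $q^\tau$. By Lemma~\ref{frostman}, fact (ii), Proposition~\ref{low} and \eqref{sumeps}, the average of $\EE_s\|\kappa_s*g^*-E_{-\tau}g\|_1$ over $\omega$ and $0\le t<L$ is at most
\[
\tfrac1{100}+\varepsilon+O\big(\varepsilon^{1/2}+nq^{-\tau/2}\big)<\tfrac1{10}.
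\]
So we can fix $t$, $\omega$ and a cube $X$ of side $q^\tau$ with positive $g$-mass such that
\begin{equation}\label{cell}
\EE_s\int_X|\kappa_s*g^*-1|\le\tfrac1{10}.
\end{equation}
Here and below the measure of $X$ is normalized to be $1$, and both $g$ and $g^*$ are divided by the mean of $g$ on $X$. We regard $X$ as a group. Because of the deletion, translating the support of $g^*$ by a vector of norm at most $2$ causes no wrapping around.

\begin{lemma}\label{mass}
For dyadic $\lambda\ge2\tau$, the Fourier coefficients of $g^*$ on $X$ satisfy
\[
\sum_{P\in\Omega(q^\lambda)}|\widehat{g^*}(P)|^2\le n^{O(1)}q^{\lambda/16}.
\]
\end{lemma}

\begin{proof}
We apply, one block at a time, the standard argument bounding the Fourier mass of a Frostman measure on a ball (compare \cite{Str}). Put $R=q^\lambda$, so that $R\ge\max(100,20n^2)$. Let $W_j$ be the average of $g$ on $X$ over the variables $x_i$, $i\ge j$. Thus $W_1=1$, and $W_j=g$ for $j>n$. Up to our normalization, $\phi_{t,j}$ is $W_j$, and $\phi_{t,j,\lambda}$ is the average of $W_{2j}$ over \emph{small cubes} of side $R^{-111j}$ in the variables of $\B_j$.

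Split $g^*$ according to the integers $d_j=\lceil\log^+(\phi_{t,j,\lambda}/\phi_{t,j})\rceil$, $j\le n$. By \eqref{frost} we have $\sum d_j\le\lambda/1000+K$, so there are at most $2^{\lambda/1000+2K}$ pieces. Fix a piece $\varphi$ and an $R$-tube $\mathcal T$ of characters of $X$. Define
\[
\Xi_j=\sum_\xi\int\frac{|\widehat\varphi(x_{<j},\xi)|^2}{W_j(x_{<j})}\,dx_{<j}.
\]
Here the Fourier transform is taken in the variables $x_i$, $i\ge j$, and $\xi$ runs over the distinct tails $(\xi_i)_{i\ge j}$ of members of $\mathcal T$. Then $\Xi_1=\sum_{P\in\mathcal T}|\widehat\varphi(P)|^2$, while $\Xi_j\le\int\varphi^2/g\le1$ for $j>n$. We claim that
\begin{equation}\label{sieve}
\Xi_j\lesssim e^{d_j}\,\Xi_{2j}\qquad(j\le n).
\end{equation}

Fix $x_{<j}$ and a tail $\xi=(\xi_i)_{i\ge2j}$. Consider $h(y)=\widehat\varphi(x_{<j},y,\xi)$ and $W(y)=W_{2j}(x_{<j},y)$ as functions of the variables $y$ of $\B_j$. The function $h$ vanishes outside the union $V$ of the small cubes on which $W$ has mean at most $e^{d_j}W_j(x_{<j})$. The frequencies in $y$ that extend $\xi$ within $\mathcal T$ form a set of diameter at most $R^{110j}$. After multiplying $h$ by a character, we may assume that they have norm at most $R^{110j}$.

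Let $\nu$ be uniform on the ball $\|y\|\le r=(20nR^{110j})^{-1}$. Then $|\widehat\nu|\ge1/2$ at these frequencies. The small cubes have side at most $r/n$, so those meeting a ball of radius $r$ have total volume at most $(1+1/n)^n\le e$ times that of the ball. Hence $\nu*(W\mathbf 1_V)\le e^{d_j+1}W_j(x_{<j})$. By Plancherel and Cauchy--Schwarz, the sum of $|\widehat h|^2$ over our frequencies is at most
\[
4\|\nu*h\|_2^2\le4\,\|\nu*(W\mathbf 1_V)\|_\infty\int\frac{|h|^2}{W}\lesssim e^{d_j}W_j(x_{<j})\int\frac{|h|^2}W .
\]
Dividing by $W_j$, integrating in $x_{<j}$ and summing over $\xi$ gives \eqref{sieve}.

It follows that $\Xi_1\le n^{O(1)}e^{\lambda/1000}$. Combine the pieces by the triangle inequality, and sum over the tubes of Lemma~\ref{tubes}. The result is at most $n^{O(1)}(4e)^{\lambda/1000}q^{\lambda/100}\le n^{O(1)}q^{\lambda/16}$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{core}]
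Consider the two counts
\begin{align*}
\mathcal N&=\EE_s\int_Xg^*(x)\,g^*(x+w+\Gamma(s))\,dx,\\
\mathcal N'&=\EE_s\int_X(\kappa_s*g^*)(x)\,(\kappa_s*g^*)(x+w+\Gamma(s))\,dx .
\end{align*}
Since $yz\ge1-|y-1|-|z-1|$ for $y,z\ge0$, \eqref{cell} gives $\mathcal N'\ge4/5$. By Parseval's identity,
\[
\mathcal N-\mathcal N'=\sum_P|\widehat{g^*}(P)|^2\,\psi(P\cdot w)\,\mu(P).
\]
For each $P$ there is a least dyadic $\lambda\ge2\tau$ with $P\in\Omega(q^\lambda)$. Lemma~\ref{osc} gives $|\mu(P)|\lesssim nq^{-\lambda/8}$: use its first assertion if $\lambda=2\tau$, and its second, with $\lambda/2$, otherwise. By Lemma~\ref{mass},
\[
|\mathcal N-\mathcal N'|\le n^{O(1)}\sum_{\lambda\ge2\tau}q^{-\lambda/16}\le n^{O(1)}q^{-\tau/8}<\tfrac12 .
\]
So $\mathcal N>0$. Hence $x$ and $x+w+\Gamma(s)$ both lie in $A$ for some $x$ and some $s\in\Sigma$, contrary to \eqref{avoid}. This proves Proposition~\ref{core}, and with it Theorem~\ref{main}.
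\end{proof}

\section{Colorings of the moment curve and some remarks}\label{sec:color}

The factor $\log n$ cannot be removed, because one polynomial of degree $n$ can color $\gtrsim\log n$ consecutive scales with boundedly many colors.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The first inequality follows from Theorem~\ref{main} and Remark~\ref{alla}. It remains to bound $\bchi(\G)$ from above.

Let $\K=\RR$. If $n\ge8$, put $N=\lfloor n/4\rfloor$ and
\[
P(s)=\tfrac12\big(1-(1-s^2/N)^{2N}\big).
\]
This is a frequency, and $P(s)\in[1/3,1/2]$ for $1\le|s|\le\sqrt N$. If $n<8$, use $P(s)=s/3$ on $1\le|s|\le2$. In either case $P(s)$ is at distance at least $1/3$ from $\ZZ$ on the stated range. The coloring $x\mapsto\lfloor3P\cdot x\rfloor\bmod3$ therefore separates $x$ from $x\pm\Gamma(s)$ for all these $s$.

Let $\K=\QQ_p$. If $n\ge p$, let $N=p^k$ be the largest power of $p$ not exceeding $n$, and put
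\[
P(s)=\frac1p\left(\binom{s-1}{N-1}-(-1)^{N-1}\right).
\]
Then $P(0)=0$. For $p^{-k}<|s|\le1$ we have $\binom{s-1}{N-1}=\frac Ns\binom sN\in p\ZZ_p$, so $|P(s)|=p$. If $n<p$, use $P(s)=s/p$ on $|s|=1$. Color $x$ by the coefficient of $p^{-1}$ in the $p$-adic expansion of $P\cdot x$. Adding $\pm\Gamma(s)$, with $s$ in the stated range, changes this digit.

In every case $O(1)$ colors handle a range of $s$ of logarithmic length $\gtrsim\log n$, counted in the $p$-adic case by the number of spheres. Replacing $P(s)$ by $P(bs)$ moves this range to any scale. The range $\e^a\le|s|\le\e^T$ is covered by $O(1+(T-a)/\log n)$ such ranges, and the product of their colorings gives the required bound.
\end{proof}

\begin{remark}\label{every}
Let $F$ be any curve as in Theorem~\ref{main}, and let $a$ be large. For $\e^a\le|s|\le\e^T$, the values $|f_1(s)|$ lie in an interval $[r,r']$ with $r>0$ and $r'/r\lesssim\e^{n(T-a)}$. The first coordinate can be colored with $O(r'/r)$ colors so that points at a distance in $[r,r']$ get different colors. Over $\RR$ one colors intervals of length $r$ periodically, and over $\QQ_p$ one records the relevant digits. Thus for every fixed $F$, both $\log(1/\bar\alpha)$ and $\log\bchi$ have order $T-a$ when $T-a\ge1$.
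\end{remark}

We have not determined the best constants in Theorem~\ref{sharp}, nor their dependence on $p$. For an individual sparse curve the rate may be larger than $1/\log n$. The relation $\sum_{i\le n}1/i\sim\log n$ suggests the following.

\begin{question}
Let $\K=\RR$, and let $d_1<\dots<d_m$ be the degrees of the nonzero polynomials in the span of $f_1,\dots,f_m$. Is the rate of exponential decay of $\bar\alpha$ comparable, with absolute constants, to $(1/d_1+\dots+1/d_m)^{-1}$?
\end{question}

\end{document}
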